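\documentclass[aps,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact Scaling Properties of Quark Coalescence through Resonance Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the relation between quark and hadron elliptic flow, $v_2$, in the
resonance recombination model analytically, for mesons and baryons with
arbitrary quark masses and any $Q\ge0$. For a local anisotropy on a radially
flowing thermal source, and to first order in $v_2$ with an explicit bound on
the remainder, we obtain the following results. The violation of constituent
quark-number scaling (CQNS) obeys a sum rule, which yields a sharp lower limit
independent of the shape of the quark $v_2\ge0$. CQNS is an upper bound at all
momenta if the quark $v_2$ is concave, and the correction on the plateau is
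exactly proportional to $1/p_T^2$. No bounded $v_2$ scales exactly in momentum
or kinetic energy per quark unless $Q=0$ and the quark masses are equal.
Scaling in velocity, however, is exact for all $Q$ and all masses for precisely
one saturating shape, $v_2\propto1-(m^2/p_T^2)\ln(1+p_T^2/m^2)$. For general
flow fields we also obtain the shear-viscous correction of each hadron in
closed form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}
The elliptic flow of identified hadrons at the Relativistic Heavy-Ion Collider
is organized by the number, $n$, of valence quarks. At intermediate transverse
momentum the data follow the constituent quark-number scaling (CQNS),
$v_2^h(P_T)\simeq n\,v_2^q(P_T/n)$~\cite{STAR}, and the pattern extends to low
momenta if $P_T$ is replaced by the transverse kinetic energy,
$KE_T$~\cite{PHENIX1}. More precise measurements have revealed deviations,
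which reach about 20\% at the Large Hadron Collider
(LHC)~\cite{PHENIX2,ALICE}. Instantaneous coalescence
models~\cite{Greco,Fries,MV} account for CQNS but do not conserve energy.
Ravagli and Rapp~\cite{RR} removed this defect in the resonance recombination
model (RRM), where mesons form through $q\bar q$ scattering in a Boltzmann
equation. Their numerical study led to three conclusions on the role of $Q$,
the excess of the meson mass over the quark masses. CQNS is recovered at high
momentum, with corrections expected to involve $Q/P_T$. A larger $Q$ lowers
the meson $v_2$ and delays its saturation. And $KE_T$ scaling passes from
quarks to mesons if $Q$ is below roughly 300~MeV. The RRM has since been
combined with Langevin simulations~\cite{RHR} and anisotropic flow
fields~\cite{HFR}, extended to baryons~\cite{HR}, and built into current
heavy-flavor transport calculations~\cite{Fu}.

In all of these studies the hadron $v_2$ is computed numerically for a chosen
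input. This leaves open which scaling properties belong to the mechanism and
which to the input. The question matters because the quark $v_2$ is often read
off from scaled hadron data, while a recent recombination fit to LHC data finds
it to be 25--35\% larger than that~\cite{YC}. In this work we answer it
analytically for the class of sources of Ref.~\cite{RR}, with an arbitrary
momentum dependence of the quark $v_2$ and with baryons included. The first
conclusion of Ref.~\cite{RR} is replaced by a closed formula,
Eq.~(\ref{plateau}), and the second by an inequality and a sum rule,
Eqs.~(\ref{upper}) and (\ref{sumrule}). The third is established, with an error
bound, for equal quark masses and is shown to fail for unequal ones,
Eq.~(\ref{ketbound}). We then find a scaling law which needs no restriction on
the size of $Q$ or on the masses, Eq.~(\ref{velscal}), and prove its
uniqueness. The closest analytical work known to us is the light-cone
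coalescence formula~\cite{Fries,LM,MFB}, which averages the quark $v_2$ over
momentum fractions at large $P_T$. Effects of the internal momentum spread were
studied numerically in Ref.~\cite{GK}, and conditions for CQNS in the presence
of space-momentum correlations in Refs.~\cite{PP,Molnar}. Here the relative
transverse momentum of the quarks is kept exactly, so that the results hold
down to $P_T=0$.

\section{Boltzmann Equation with Meson and Baryon Resonances}
\label{sec_boltz}
In the RRM the phase-space distribution of a meson with pole mass $M_R$, width
$\Gamma$ and energy $E_R=\gamma M_R$ obeys~\cite{RR}
\begin{gather}
\label{boltz}
(\partial_t+\vec v\cdot\vec\nabla)f_h=-\frac{\Gamma}{\gamma}f_h+\beta\ ,\qquad
\beta=\int\frac{d^3p_1\,d^3p_2}{(2\pi)^3}\,
\delta^3(\vec P-\vec p_1-\vec p_2)\,f_1f_2\,\sigma\,v_{rel}\ ,\\
\sigma(s)=g\,\frac{4\pi^2\,\Gamma M_R}{k^2}\,\varrho(s)\ ,\qquad
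\varrho(s)=\frac1\pi\,\frac{\Gamma M_R}{(s-M_R^2)^2+(\Gamma M_R)^2}\ .
\end{gather}
Here $f_{1,2}$ are the given quark and antiquark distributions, $g$ is a
statistical weight, $k$ is the quark momentum in the pair rest frame, and
$v_{rel}=k\sqrt s/(E_1E_2)$. We insert $1=\int dE_s\,\delta(E_s-E_1-E_2)$,
where $E_s=(s+\vec P^2)^{1/2}$ and $dE_s=ds/2E_s$, and use the two-body phase
space,
\begin{equation}
\int\frac{d^3p_1\,d^3p_2}{E_1E_2}\,\delta^4(P-p_1-p_2)\,f_1f_2
=\frac{4\pi k}{\sqrt s}\av{f_1f_2}_s\ .
\end{equation}
The brackets denote the average over the direction of $\vec k$ in the pair rest
frame. All powers of $k$ cancel, and
\begin{equation}
\label{gain}
\beta=\frac{\Gamma}{\gamma}\,g\int_{(m_1+m_2)^2}^\infty ds\,\varrho(s)\,
\frac{E_R}{E_s}\av{f_1f_2}_s\ .
\end{equation}
The stationary solution used in the RRM, $f_h=\gamma\beta/\Gamma$, is thus a
positive superposition of contributions with fixed invariant mass $M=\sqrt s$.
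We work at fixed $M$, which describes a narrow resonance or a single mass bin
of a broad one. We return to the mass integral at the end of
Sec.~\ref{sec_scaling}.

Baryons are formed by applying the same step twice, through a
diquark~\cite{HR}. For a narrow diquark this amounts to two successive
isotropic averages. Both cases are therefore covered by
\begin{equation}
\label{master}
f_h(x,P)=g\av{\,\prod_{i=1}^n f_i(x,p_i)}\ ,\qquad \sum_i p_i^\mu=P^\mu\ .
\end{equation}
We will only use that $\av{\dots}$ is a fixed, rotationally invariant
probability distribution of the quark momenta $\vec k_i$ in the hadron rest
frame. The quark masses, $m_i>0$, and the value of $Q=M-\sum_im_i\ge0$ are
arbitrary.

Let $\eta_i$ be the rapidity of quark $i$ in that frame, $k_i=m_i\sinh\eta_i$,
and let $\theta_i$ and $\alpha_i$ be its polar and azimuthal angles about the
beam axis. At given $\eta_i$, both $\cos\theta_i$ and $\alpha_i$ are uniformly
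distributed. By rotational invariance we may reach the laboratory with any
Lorentz transformation which gives the hadron the momentum $P$. We choose a
light-front boost, for which $p_i^+=z_iP^+$ (with $p^+=p^0+p^3$) and
\begin{equation}
\label{kin}
\vec p_{iT}=z_i\vec P_T+\vec k_{i\perp}\ ,\qquad
z_i=\frac{m_i}{M}\,(\cosh\eta_i+\sinh\eta_i\cos\theta_i)\ ,\qquad
k_{i\perp}=k_i\sin\theta_i\ .
\end{equation}
These relations are exact at every $P_T$. One has $\sum_iz_i=1$,
$z_i\ge m_i^2/2M^2$ and $k_i\le M$. At given $\eta$ the variable $\xi=Mz/m$ is
uniform on $[e^{-\eta},e^{\eta}]$, and
$k_\perp^2=m^2(2\xi\cosh\eta-\xi^2-1)$. Elementary integrations then give
\begin{equation}
\label{moments}
\av{\ln z_i}=\ln\frac{m_i}{M}+d_i\ ,\qquad
\av{\frac{k_{i\perp}^2}{z_i^2}}=2M^2d_i\ ,\qquad
\av{z_i^2}=\frac{m_i^2+\frac43\av{k_i^2}}{M^2}\ ,
\end{equation}
where
\begin{equation}
d_i=\av{d(\eta_i)}\ ,\qquad d(\eta)=\eta\coth\eta-1\ .
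\end{equation}
Since $0\le d(\eta)\le\eta^2/3\le\frac23(\cosh\eta-1)$ and
$\sum_im_i\cosh\eta_i=M$, these numbers satisfy
\begin{equation}
\label{dbound}
\sum_im_id_i\le\frac23\,Q\ ,
\end{equation}
with equality to leading order in $Q$.

\section{QGP Fireball, Space-Momentum Correlations and Hadron Spectra}
\label{sec_fireball}
Any quark distribution in the quark-gluon plasma (QGP) can be written as
\begin{equation}
\label{fq}
f_i(x,p)=\lambda_i(x)\,e^{-p\cdot u(x)/T(x)}\,\chi_i(x,p)\ ,
\end{equation}
where $\lambda_i$, $u^\mu$ and $T$ are the local fugacity, flow velocity and
temperature, and $\chi_i$ is the departure from local equilibrium. Because
4-momentum is conserved, the thermal factors leave the average in
Eq.~(\ref{master}):
\begin{equation}
\label{ratio}
f_h=f_h^{eq}R_h\ ,\qquad f_h^{eq}=g\,e^{-P\cdot u/T}\prod_i\lambda_i\ ,\qquad
R_h(x,P)=\av{\,\prod_i\chi_i(x,p_i)}\ .
\end{equation}
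The case $\chi_i=1$ is the known equilibrium limit of the
RRM~\cite{RR,HFR,HR}. Away from equilibrium, the map from the $\chi_i$ to $R_h$
depends neither on the temperature nor on the flow. We draw two consequences
which allow for general flow fields.

The first concerns shear-viscous corrections,
$\chi_i=1+C_i\,\pi_{\mu\nu}(x)p^\mu p^\nu$ with traceless $\pi_{\mu\nu}$.
Lorentz covariance requires $\av{p_i^\mu p_i^\nu}=AP^\mu P^\nu+Bg^{\mu\nu}$
(covariance is used in a similar way for resonance decays in
Ref.~\cite{MFGT}). The $++$ component gives $A=\av{z_i^2}$, and $B$ drops out
on contraction with $\pi_{\mu\nu}$. Hence
\begin{equation}
\label{visc}
R_h=1+C_h\,\pi_{\mu\nu}P^\mu P^\nu+O(\pi^2)\ ,\qquad
C_h=\frac1{M^2}\sum_iC_i\Big(m_i^2+\frac43\av{k_i^2}\Big)\ .
\end{equation}
The quadratic form of the correction thus survives hadronization at all
momenta, without the collinear approximation made in Ref.~\cite{YC}. For a
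common $C_i=C_q$ one has $C_h=C_q\sum_i\av{z_i^2}$, so that
$1/n\le C_h/C_q<1$. For equal masses and $Q=0$ the meson-to-baryon ratio of the
coefficients is $3/2$. A species dependence in this direction is known to
mimic CQNS in viscous hydrodynamics~\cite{DMT}. In the RRM it is fixed by the
masses.

The second consequence concerns the spectra, $N=\int d^3x\,f$, at large
momentum in a transverse direction $\hat e$. Consider a compact fireball with
continuous $u^\mu$, $T>0$ and $\lambda_i>0$. Suppose that $\chi_i(x,p)$ tends
to a finite continuous limit $\chi_i^\infty(x)$, uniformly in $x$, when
$|\vec p\,|\to\infty$ and $\vec p/|\vec p\,|\to\hat e$. Suppose also that
$\chi_i^\infty$ takes a single value on the set where
$b(x)=(u^0-\hat e\cdot\vec u)/T$ is smallest, as it does if that set is one
point. For any mass the thermal weight is
$e^{-|\vec p\,|b(x)}[1+O(1/|\vec p\,|)]$, so it concentrates on this set for
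quarks and hadrons alike. By Eq.~(\ref{kin}) all constituents become fast and
parallel to $\hat e$, so that $R_h\to\prod_i\chi_i^\infty$. It follows that
\begin{equation}
\label{highp}
\lim_{|\vec P|\to\infty}\frac{N_h}{N_h^{eq}}
=\prod_i\,\lim_{|\vec p\,|\to\infty}\frac{N_i}{N_i^{eq}}\ .
\end{equation}
On an azimuthally symmetric thermal background the asymptotic quark
anisotropies are therefore additive to first order, even if they vary across
the fireball.

\section{Elliptic Flow and Scaling Violations}
\label{sec_elliptic}
We now take the class of sources of Ref.~\cite{RR}. The fields $\lambda_i$, $T$
and $u^\mu$ are azimuthally symmetric but otherwise arbitrary, and
\begin{equation}
\label{ansatz}
\chi_i=1+2v_i(p_T)\cos2\varphi\ .
\end{equation}
The quark flow $v_i$ may be any Lipschitz function with $v_i(0)=0$ and
$|v_i|\le\epsilon<1/\sqrt6$ which tends to a limit, $v_i^\infty$, at large
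$p_T$. We call such functions saturating.

Since $R_h$ is now independent of $x$, it multiplies an azimuthally symmetric
spectrum. The same is true for the time-dependent solution of
Eq.~(\ref{boltz}) with no initial hadrons, including the drift term, because
that equation is linear and does not mix momenta. At fixed $M$ the hadron $v_2$
is therefore independent of the temperature, radial flow, size and lifetime of
the fireball.

Expanding the product in Eq.~(\ref{ratio}) and using Eq.~(\ref{kin}), the term
linear in the $v_i$ is $2V_h\cos2\varphi_h$, where $\varphi_h$ is the hadron
azimuth and
\begin{equation}
\label{Vdef}
V_h(P_T)=\sum_i\av{c[v_i](z_iP_T,k_{i\perp})}\ ,\qquad
c[v](a,r)=\oint\frac{d\alpha}{2\pi}\,v(p)\cos2\psi\ ,\qquad
pe^{i\psi}=a+re^{i\alpha}\ .
\end{equation}
Each quadratic term is
$2v_iv_j[\cos2(\varphi_i-\varphi_j)+\cos2(\varphi_i+\varphi_j)]$ and feeds only
the harmonics 0 and 4 of $\varphi_h$. The cubic term for baryons contains three
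second harmonics of the form $2v_1v_2v_3\cos2(\varphi_1+\varphi_2-\varphi_3)$.
Thus
\begin{equation}
\label{v2full}
v_2^h=\frac{V_h+X}{1+D}\ ,\qquad
|v_2^h-V_h|\le
\begin{cases}
4\epsilon^3/(1-2\epsilon^2)&\text{(mesons)}\\
21\epsilon^3/(1-6\epsilon^2)&\text{(baryons)}\ ,
\end{cases}
\end{equation}
since $|V_h|\le n\epsilon$ and $|D|\le n(n-1)\epsilon^2$, while $X=0$ for mesons
and $|X|\le3\epsilon^3$ for baryons. Such terms are familiar from collinear
coalescence~\cite{MV}. For $\epsilon=7\%$ the bounds amount to 1\% and 3.5\% of
$n\epsilon$, respectively. The relations below are exact for $V_h$. For mesons,
$V_h$ is the second Fourier coefficient of $N_h/N_h^{eq}$ to all orders in
$\epsilon$.

Let us begin with the approach to the plateau. For $a>r$ we expand
$e^{2i\psi}=(a+re^{i\alpha})/(a+re^{-i\alpha})$ in $r/a$, and two terms survive
the $\alpha$ integration. For $a<r$ the expansion in $a/r$ contains only
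positive powers of $e^{i\alpha}$. Therefore
\begin{equation}
\label{circle}
c[1](a,r)=\Big(1-\frac{r^2}{a^2}\Big)\,\Theta(a-r)\ .
\end{equation}
Suppose that $v_i=v_i^\infty$ for $p_T\ge p_i^{sat}=m_i\sinh\rho_i$, and write
$P_T=M\sinh\rho$. The minimum of $z_iP_T-k_{i\perp}$ over $\theta_i$ is
$m_i\sinh(\rho-\eta_i)$. All quarks are thus on their plateaus once
$\rho\ge\max_i(\rho_i+\eta_i^{max})$. In this range Eqs.~(\ref{circle}) and
(\ref{moments}) give
\begin{equation}
\label{plateau}
V_h(P_T)=\sum_iv_i^\infty\Big(1-2d_i\,\frac{M^2}{P_T^2}\Big)\ .
\end{equation}
There is no term of order $Q/P_T$, and there are no higher powers. For equal
masses and small $Q$ the relative correction is $-4QM/3P_T^2$. For the $\phi$
meson of Table~\ref{tab} it is $-0.35~{\rm GeV}^2/P_T^2$ above 6~GeV.

The recovery of CQNS at high momentum is due to the plateau, and not to an
equal sharing of the momentum. For this $\phi$ meson $z$ remains uniform
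between 0.19 and 0.81 at any $P_T$. A quark flow falling like $1/p_T$ would
give an asymptotic ratio to CQNS of $\av{1/2z}=\eta\coth\eta=1.17$.

Next we determine the sign of the violation at all momenta. Let $v$ be
nondecreasing and concave, like the input of Ref.~\cite{RR}. We claim that
$c[v](a,r)\le v(a)$. For $a\ge r$ one has $|\psi|\le\pi/2$, and hence
$\cos2\psi\le\cos\psi$ and $\cos\psi\ge0$. The tangent at $a$ gives
$v(p)\le b_0+b_1p$ with $b_0,b_1\ge0$ and $b_0+b_1a=v(a)$. Therefore
$v(p)\cos2\psi\le b_0+b_1p\cos\psi$, and the claim follows because $p\cos\psi$
averages to $a$. For $a<r$, Eq.~(\ref{circle}) allows us to replace $v(p)$ by
$v(p)-v(r)$. Concavity and $v(0)=0$ give $|v(p)-v(r)|\le v(|p-r|)\le v(a)$,
which completes the argument. Jensen's inequality now yields
\begin{equation}
\label{upper}
V_h(P_T)\le\sum_iv_i\big(\av{z_i}P_T\big)\ ,\qquad\text{and}\qquad
V_h(P_T)\le n\,v(P_T/n)\quad\text{if all }v_i=v\ .
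\end{equation}
For a common concave quark flow, CQNS is thus an upper bound for all momenta,
masses and $Q$ values.

The size of the violation, integrated over $\ln P_T$, can be computed for any
saturating input. Define
\begin{equation}
I(p)=\int_0^p\frac{dp'}{p'}\,v(p')\ ,\qquad
J(a)=\oint\frac{d\alpha}{2\pi}\Big(1+\frac ra\cos\alpha\Big)I(p)\ .
\end{equation}
From $p^2=a^2+r^2+2ar\cos\alpha$ one has $\partial_ap=(a+r\cos\alpha)/p$ and
$\partial_\alpha p=-ar\sin\alpha/p$. Differentiating $J$ and integrating the
term $I\cos\alpha$ by parts in $\alpha$, we obtain
\begin{align}
a\frac{dJ}{da}
&=\oint\frac{d\alpha}{2\pi}
\Big[\frac{(a+r\cos\alpha)^2}{p^2}\,v(p)-\frac ra\,I(p)\cos\alpha\Big]
\nonumber\\
&=\oint\frac{d\alpha}{2\pi}\,v(p)\,
\frac{(a+r\cos\alpha)^2-r^2\sin^2\alpha}{p^2}=c[v](a,r)\ .
\end{align}
For $a\to0$ and $r>0$ one has $p=r+a\cos\alpha+O(a^2)$, so that
$J\to I(r)+v(r)/2$. This limit also holds for $r=0$. For $a\to\infty$ one has
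$J(a)-I(a)=O(r/a)$. Finally, $I(z\Lambda)-I(\Lambda/n)\to v^\infty\ln nz$ as
$\Lambda\to\infty$. Consequently,
\begin{equation}
\int_0^\Lambda\frac{dP_T}{P_T}\Big[v(P_T/n)-c[v](zP_T,r)\Big]
\ \longrightarrow\ -v^\infty\ln nz+I(r)+\tfrac12v(r)\ ,
\end{equation}
uniformly over the allowed range of $z$ and $r$. Averaging with the help of
Eq.~(\ref{moments}), we arrive at the sum rule
\begin{equation}
\label{sumrule}
\int_0^\infty\frac{dP_T}{P_T}\Big[\sum_iv_i(P_T/n)-V_h(P_T)\Big]
=\sum_iv_i^\infty\Big(\ln\frac{M}{nm_i}-d_i\Big)
+\sum_i\av{I_i(k_{i\perp})+\tfrac12v_i(k_{i\perp})}\ .
\end{equation}
The first term depends only on the plateau values and the kinematics. The
second, soft term involves the quark flow only at $p_T\le k_i^{max}$. The shape
in between drops out.

For a common plateau, $v^\infty>0$, we write the left-hand side as
$nv^\infty S_h$. If $V_h$ were the CQNS curve stretched in momentum by a
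constant factor, this factor would be $e^{S_h}$. Thus $e^{S_h}$ measures the
mean delay of saturation. For any $v_i\ge0$, Eq.~(\ref{sumrule}) implies
\begin{equation}
\label{lower}
S_h\ge\Delta_h\equiv\frac1n\sum_i\Big(\ln\frac{M}{nm_i}-d_i\Big)
=-\frac1n\av{\ln\prod_i nz_i}\ge0\ .
\end{equation}
The first inequality is sharp: it is attained by every input which vanishes
below $k_i^{max}$. The second is the inequality between the arithmetic and
geometric means. It is strict unless all $z_i=1/n$, i.e., unless $Q=0$ and the
masses are equal.

For the input of Ref.~\cite{RR}, $v_i=v^\infty\min(p_T/p_i^{sat},1)$, and for
$k\le p_i^{sat}$, the soft term follows from $\av{\sin\theta}=\pi/4$. For
mesons one finds
\begin{equation}
\label{ramp}
S_h=\Delta_h+\frac{3\pi}{16}\,k\,
\Big(\frac1{p_1^{sat}}+\frac1{p_2^{sat}}\Big)\ .
\end{equation}
The soft term vanishes only like $\sqrt Q$. This explains the marked
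sensitivity to small $Q$ values seen in Ref.~\cite{RR}. For the $J/\psi$, a $Q$
value of 3\% of the mass delays saturation by 27\%, cf.~Table~\ref{tab}.

\begin{table}[t]
\caption{Eqs.~(\ref{lower}) and (\ref{ramp}) evaluated for the default
parameters of Ref.~\cite{RR}. Masses and momenta are in GeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & $M$ & $m_i$ & $p_i^{sat}$ & $k$ & $d_i$ & $\Delta_h$ & $e^{S_h}$\\
\hline
$\phi$ & 1.02 & 0.4 & 1.1 & 0.316 & 0.170 & 0.073 & 1.51\\
$D$ & 1.9 & 0.35, 1.5 & 1.1, 2 & 0.172 & 0.074, 0.004 & 0.232 & 1.45\\
$J/\psi$ & 3.1 & 1.5 & 2 & 0.391 & 0.022 & 0.011 & 1.27\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Kinetic-Energy and Velocity Scaling}
\label{sec_scaling}
We now ask whether a suitable input can make the scaling exact. Let $\zeta$
denote either the transverse momentum or the transverse kinetic energy, and let
all quarks follow one curve, $v_i=F(\zeta)$. We assume only that $F$ is
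continuous and bounded, with $F(0)=0$ and $F\not\equiv0$. {\em Then
$V_h=nF(\zeta_h/n)$ holds at all momenta if and only if $Q=0$ and the quark
masses are equal.}

If $Q=0$ and the masses are equal, then $p_i=P/n$ and the scaling is evident.
In all other cases, suppose that it holds. It can be written as
\begin{equation}
\label{fixed}
F(\zeta)={\cal E}\big[F(\zeta')\cos2\psi\big]\ ,
\end{equation}
where $\zeta'$ and $\psi$ belong to a randomly chosen constituent of a hadron
with $\zeta_h=n\zeta$, and ${\cal E}=\frac1n\sum_i\av{\dots}$. By
Eq.~(\ref{kin}), $\zeta'-nz\zeta$ is bounded for both choices of $\zeta$. Since
${\cal E}[nz]=1$ and $z$ is not constant, ${\cal E}[\sqrt{nz}]<1$. Hence there
is a $\zeta_0$ such that ${\cal E}[\sqrt{\zeta'}]<\sqrt\zeta$ for all
$\zeta>\zeta_0$. For $\delta>0$ the function $|F|-\delta\sqrt\zeta$ has a global
maximum at some $\zeta_\delta$, where Eq.~(\ref{fixed}) gives
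\begin{equation}
|F(\zeta_\delta)|\le{\cal E}\big[|F(\zeta')|\big]\le|F(\zeta_\delta)|
+\delta\big({\cal E}[\sqrt{\zeta'}]-\sqrt{\zeta_\delta}\big)\ .
\end{equation}
Thus $\zeta_\delta\le\zeta_0$. Letting $\delta\to0$, we see that $|F|$ attains
its supremum in $[0,\zeta_0]$. Let $\zeta_*>0$ be the smallest point where it
does so. If $Q>0$, then $|\cos2\psi|<1$ with positive probability, and
Eq.~(\ref{fixed}) at $\zeta_*$ gives $\max|F|<\max|F|$. If $Q=0$,
Eq.~(\ref{fixed}) requires $|F(\zeta')|=\max|F|$ for every constituent, but the
lightest one has $\zeta'=nm_i\zeta_*/M<\zeta_*$. Both cases are contradictory,
which proves the statement.

Exact scaling does exist in a different variable. The 4-velocities $w=p/m$ form
a three-dimensional hyperbolic space in which distance is relative rapidity.
With $w_T=\sinh\rho$ and the longitudinal rapidity $y$, its line element is
$d\rho^2+\sinh^2\!\rho\,d\varphi^2+\cosh^2\!\rho\,dy^2$. At given $\eta_i$, the
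velocity of quark $i$ is distributed uniformly over the sphere of radius
$\eta_i$ around the hadron velocity. Denoting the mean over such a sphere by
$A_\eta$, Eq.~(\ref{Vdef}) reads
\begin{equation}
\label{mean}
V_h\cos2\varphi_h=\sum_i\av{A_{\eta_i}\Psi_i}(P/M)\ ,\qquad
\Psi_i=v_i\cos2\varphi\ .
\end{equation}
We use the classical relation between spherical means and the
Laplacian~\cite{Helgason}. By Gauss' theorem, $\partial_\eta A_\eta\Psi$ is the
integral of $\nabla^2\Psi$ over the ball, divided by the area of the sphere.
The volume is $2\pi(\sinh\eta\cosh\eta-\eta)$ and the area is
$4\pi\sinh^2\eta$, so their ratio is $d'(\eta)/2$. For smooth $\Psi$ it follows
that
\begin{equation}
\label{gauss}
|A_\eta\Psi-\Psi|\le\tfrac12\,d(\eta)\,\|\nabla^2\Psi\|\ ,
\end{equation}
where $\|\cdot\|$ is the supremum norm. In terms of $t=p_T^2/m^2$ one has
$\nabla^2(v\cos2\varphi)=(Lv)\cos2\varphi$, with
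\begin{equation}
\label{lap}
Lv=4\,\partial_t\big[t(1+t)\partial_tv\big]-\frac{4v}{t}
=4t\,\partial_t\Big[\frac{1+t}{t}\,\partial_t(tv)\Big]\ .
\end{equation}
The equation $Lv=0$ is solved by
\begin{equation}
\label{H}
H(t)=1-\frac{\ln(1+t)}{t}\ .
\end{equation}
The function $\Psi_H=H\cos2\varphi=(w_1^2-w_2^2)H/t$ is smooth also at $t=0$.
By Eq.~(\ref{gauss}) it equals its own mean over every sphere. We thus obtain
\begin{equation}
\label{velscal}
v_i=v_i^\infty\,H(p_T^2/m_i^2)\quad\Longrightarrow\quad
V_h=\Big(\sum_iv_i^\infty\Big)
\Big[1-\frac{M^2}{P_T^2}\ln\Big(1+\frac{P_T^2}{M^2}\Big)\Big]\ .
\end{equation}
This holds at all momenta, for mesons and baryons, for any quark masses and any
$Q\ge0$. The shape has no free parameter. It starts linearly in the kinetic
energy, $H\simeq KE_T/M$, and then saturates. For a common plateau, $V_h/n$ is
a universal function of $KE_T/M$. Two hadrons with the same mass per
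constituent, $M/n$, then obey $KE_T$ scaling exactly with respect to each
other, however large their $Q$ values. For quarks of mass $m$, their common
curve is the quark curve stretched by the factor $M/nm$.

Equations~(\ref{sumrule}) and (\ref{velscal}) were derived independently and
can be checked against each other. Together they require
$\av{I+H/2}=d(\eta)$ for $v=H$. Indeed $I+H/2=\frac12\ln(1+t)$, and at
$p_T=k_\perp$ one has
$1+t=(\cosh\eta+\sinh\eta\cos\theta)(\cosh\eta-\sinh\eta\cos\theta)$. The
average is therefore $\av{\ln\xi}=d(\eta)$, as required.

{\em For $Q>0$ the multiples of $H$ are the only saturating functions which
scale exactly in velocity.} To see this, let $v_i=F(t)$ for all $i$, with
plateau $v^\infty$, and set $G=F-v^\infty H$. Eq.~(\ref{velscal}) gives
$V_h/n-v^\infty H={\cal E}[G(t')\cos2\psi]$. The right-hand side is continuous
in $P_T$ and vanishes at infinity, so its modulus has a maximum. Since
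$|\cos2\psi|\le1$, with strict inequality on a set of positive probability,
\begin{equation}
\label{contract}
\|V_h/n-v^\infty H\|<\|F-v^\infty H\|\qquad\text{unless }F=v^\infty H\ .
\end{equation}
This excludes $V_h/n=F$ for any other $F$. It also shows that recombination
brings every such input closer to $H$.

For a general input, Eq.~(\ref{gauss}) controls the error of $KE_T$ scaling.
Let $v_i=F(\kappa)$, where $\kappa$ is the quark $KE_T$, and let $K$ be the
hadron $KE_T$. We take $F$ to be smooth on $[0,\infty)$, with $F(0)=0$ and with
$F$, $\kappa F'$ and $\kappa^2F''$ bounded, so that $\|Lv_i\|$ is finite. A
quark moving with the hadron velocity has $\kappa=m_iK/M$. By
Eqs.~(\ref{mean}) and (\ref{gauss}), $V_h$ differs from $\sum_iF(m_iK/M)$ by at
most $\frac12\sum_id_i\|Lv_i\|$. Replacing $M$ by $M_0=\sum_im_i$ changes each
term by at most $\|\kappa F'\|\ln(M/M_0)\le\|\kappa F'\|Q/M_0$. With
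Eq.~(\ref{dbound}) we find, uniformly in $K$,
\begin{equation}
\label{ketbound}
\Big|V_h-\sum_iF\Big(\frac{m_i}{M_0}K\Big)\Big|
\le Q\,\Big[\max_i\frac{\|Lv_i\|}{3m_i}+\frac{n\,\|\kappa F'\|}{M_0}\Big]\ .
\end{equation}
For equal masses the sum is $nF(K/n)$. This proves, for smooth input, the
transfer of $KE_T$ scaling observed in Ref.~\cite{RR}, and extends it to
baryons. For unequal masses the limit $Q\to0$ is instead the equal-velocity
rule~\cite{LM}, so that a small $Q$ does not ensure $KE_T$ scaling. For
example, take a $D$ meson with the quark masses of Table~\ref{tab} and $Q=0$,
and let $F$ be linear up to $\kappa_0$ and constant above. Then $V_h$ lies 31\%
below $2F(K/2)$ at $K=2\kappa_0$.

For hadrons made of one flavor, such as $\phi$ and $\Omega$ with
$v_s=v_{\bar s}$, the input can be eliminated altogether. By the hyperbolic law
of cosines, $A_\eta A_{\eta'}$ is the average of $A_{\eta''}$ over uniform
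$\cos\theta$, where
$\cosh\eta''=\cosh\eta\cosh\eta'+\sinh\eta\sinh\eta'\cos\theta$. This is
symmetric in $\eta$ and $\eta'$, so the operators
${\cal A}_h=\frac1n\sum_i\av{A_{\eta_i}}$ commute. Regarding the hadron flows as
functions of velocity, Eq.~(\ref{mean}) gives
\begin{equation}
\label{phiomega}
3\,{\cal A}_\Omega\big[V_\phi\cos2\varphi\big]
=2\,{\cal A}_\phi\big[V_\Omega\cos2\varphi\big]\ .
\end{equation}
This relation holds for every quark $v_2$ and reduces to CQNS when both $Q$
values vanish.

We finally comment on the width and on space-momentum correlations. For a broad
meson, Eq.~(\ref{gain}) shows that the mass-integrated $V_h$ is the mean of the
fixed-mass results with the positive weight
$\varrho(s)E_s^{-1}\int d^3x\,\lambda_1\lambda_2\,e^{-P\cdot u/T}$. The bound
$V_h\le nv(P_T/n)$ does not involve $M$ and therefore holds for any width.
Eq.~(\ref{velscal}) becomes the weighted mean of $H(P_T^2/s)$. The sum rule and
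the uniqueness statements refer to fixed $M$.

If the $v_i$ depend on position, our relations hold cell by cell for the
second harmonic of $R_h(x,P)$, but in general not for the integrated spectra.
Eq.~(\ref{velscal}) does, however, survive in an idealized source whose
anisotropy stems entirely from space-momentum correlations. Take Hubble flow,
$u^\mu=x^\mu/\tau$, on a surface of constant $\tau$ and $T$, with $\chi_i=1$ and
$\lambda_i=1+2v_i^\infty\Psi_H(u)$. The Cooper-Frye weight,
$(p\cdot u)\,e^{-p\cdot u/T}d^3u/u^0$, depends only on the distance between $u$
and $p/m$. It is thus a superposition of spherical means and turns $\Psi_H(u)$
into $\Psi_H(p/m)$ for any mass. Applying this to $\lambda_i$ and to the linear
term of $\prod_i\lambda_i$ reproduces both the quark and the hadron flow of
Eq.~(\ref{velscal}). This source has flat invariant spectra and serves only as
a proof of principle. A nonrelativistic source with exact scaling was given in
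Ref.~\cite{PP}.

\section{Conclusions}
We have analyzed the elliptic flow in energy-conserving quark coalescence by
reducing the RRM to averages over spheres in velocity space. For a local quark
anisotropy on a radially flowing thermal source, this turns the numerical
findings of Ref.~\cite{RR} into formulas which hold for general input and
include baryons. The integrated violation of CQNS is given by a sum rule with a
sharp kinematic lower limit. For concave input the violation has a definite
sign, and on the plateau it is a pure $1/P_T^2$ term. Scaling in $P_T/n$ or
$KE_T/n$ between quarks and hadrons is never exact for $Q>0$, whereas scaling
in velocity is exact for one saturating shape. For general flow fields we have
obtained the hadronic shear-viscous corrections and a factorization of the
spectra at high momentum.

Our scaling relations apply to directly produced hadrons, to first order in the
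quark flow, with the remainder bounded by Eq.~(\ref{v2full}). They do not cover
the integrated $v_2$ of a source with anisotropic hydrodynamic flow or
power-law tails. In particular, the approximate scaling found in the Langevin
calculation of Ref.~\cite{RHR} is not derived here. States with negative $Q$,
feed-down and hadronic rescattering are not included either. Multi-strange
hadrons are least affected by the last two, so that $\phi$ and $\Omega$ data
offer the most direct test of Eqs.~(\ref{velscal}) and (\ref{phiomega}).

\end{document}
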